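\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}

\title{Measures of maximal entropy for hyperbolic systems with large holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic systems in any dimension with holes of any size are studied. For a totally irreducible hyperbolic toral endomorphism and every hole with piecewise smooth boundary, it is shown that the set of orbits avoiding the hole either has zero entropy or has finitely many ergodic measures of maximal entropy. Up to a period, these are Bernoulli and exponentially mixing. Moreover, the entropy is continuous at every such hole. The same holds for every hyperbolic toral endomorphism if the boundary has finite order of contact with lines, as it does for a ball. Finiteness can fail for flat boundaries. For non-linear hyperbolic systems and holes $\{\phi<r\}$, the same conclusions are obtained for all $r$ outside a set of Hausdorff dimension zero, and for all $r$ if $\phi$ is typical. Outside a further countable set of levels, transitivity implies intrinsic ergodicity.
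\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

\noindent An \textit{open dynamical system} consists of a map $f$ and an open set $U$, the \textit{hole}, through which orbits are lost. The orbits that never meet $U$ fill a compact invariant set $X_U$, called the \textit{exceptional set}. Even when $f$ is uniformly hyperbolic, $X_U$ is in general neither locally maximal nor transitive, and the classical theory does not apply to it. Two of the basic questions are the following.
\begin{enumerate}
\item How many ergodic measures of maximal entropy does $X_U$ carry? Is $X_U$ intrinsically ergodic when it is transitive?
\item Does the topological entropy $h(U)$ of $X_U$ depend continuously on $U$?
\end{enumerate}

\vspace{1em}Much is known in dimension one. Hofbauer \cite{hofbauer} proved that a piecewise monotone map with positive entropy has finitely many ergodic measures of maximal entropy. For the doubling map, Alcaraz Barrera \cite{alcaraz1,alcaraz2} proved intrinsic ergodicity for almost every symmetric hole, and then almost every centred hole, of positive entropy. Question (2) is treated in \cite{urbanski,bandtlow}. These results rely on the order of the line, and on the fact that the boundary of the hole is a finite set.

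\vspace{1em}In higher dimensions, invariant measures on $X_U$ have mainly been studied for Markov holes \cite{chernov1} and for small holes \cite{chernov2,dwy}. For large holes, Bundfuss, Kr\"uger and Troubetzkoy \cite{bundfuss} study the symbolic structure of $X_U$, Demers and Wright \cite{demers} bound the escape rate, and Clark, Hare and Sidorov \cite{clark} investigate when the baker's map with a convex hole has $h(U)=0$. On surfaces, continuity results are known for generic conservative horseshoes \cite{cerqueira,lima}. The closest work on Question (1) is due to Buzzi. He proved finiteness for piecewise affine surface homeomorphisms \cite{buzzi3}, and in any dimension for piecewise affine maps and sub-shifts whose entropy exceeds that of their singularities \cite{buzzi1,buzzi2}. An assumption of this kind is a serious restriction for holes. Under $x\mapsto 2x$ on $\T^d$ a hypersurface has entropy $(d-1)\log 2$, while $h(U)$ may be arbitrarily small. To our knowledge, finiteness has been open even for this map on $\T^2$ with an arbitrary disc removed.

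\vspace{1em}The idea of this paper is to count only those orbits near $\partial U$ which belong to $X_U$, and to show that they always have less entropy than $X_U$. If they did not, one could change several blocks of a symbolic sequence independently without moving the corresponding point away from $\partial U$. On a torus this places the vertices of a parallelepiped with many edges almost exactly on $\partial U$. We rule this out using either the curvature of the boundary or the arithmetic of the map.

\vspace{1em}Our main result is Theorem \ref{main}. \textit{For a totally irreducible hyperbolic endomorphism of $\T^d$ and every hole with piecewise smooth boundary and $h(U)>0$, there are finitely many ergodic measures of maximal entropy, and each is Bernoulli and exponentially mixing up to a period.} Moreover, the entropy is continuous at $U$. Nothing is assumed about the size or position of the hole, about transitivity, or about how large $h(U)$ is. The same holds for \textit{every} hyperbolic toral endomorphism when the boundary has finite order of contact with lines, and in particular for every ball. Theorem \ref{nonlinear} gives these conclusions for arbitrary basic sets and expanding maps with typical holes. Theorem \ref{unique} shows that, in a monotone family of such holes, transitivity implies intrinsic ergodicity with at most countably many exceptions.

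\vspace{1em}The paper is organised as follows. Section \ref{basic} fixes the setting and the coding. In Section \ref{markov} we reduce the problem to an entropy inequality for the boundary. This inequality is proved for toral endomorphisms in Section \ref{tori} and for non-linear systems in Section \ref{general}. Section \ref{ergodicity} deals with intrinsic ergodicity. In Section \ref{final} we show that the hypotheses cannot be dropped, and we give an application to escape rates.

\section{Background}
\label{basic}

\noindent Let $M$ be a compact connected Riemannian manifold. By a \textit{hyperbolic system} $(\Lambda,f)$ we mean one of the following:
\begin{enumerate}[i)]
\item a transitive, locally maximal hyperbolic set $\Lambda$ of a $C^1$ diffeomorphism $f$ of $M$;
\item a $C^1$ expanding map $f$ of $\Lambda=M$;
\item the map $f(p)=Ap$ of $\Lambda=M=\T^d$, where $A$ is a \textit{hyperbolic matrix}, i.e. a non-singular integer matrix with no eigenvalue of modulus one.
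\end{enumerate}
An \textit{orbit} is a sequence $(p_n)_{n\in\Z}$ in $\Lambda$ with $p_{n+1}=f(p_n)$. For an open set $U\subset M$, let $X_U$ be the union of the orbits that miss $U$. If $f$ is not invertible, $X_U$ is the attractor of the set of points whose forward orbit misses $U$, and the two sets carry the same invariant measures. We write $h(U)$ for the topological entropy of $f|_{X_U}$, with $h(U)=0$ if $X_U$ is empty. Logarithms are natural.

\begin{definition}\label{tame}
A hole $U$ with $h(U)>0$ is \textit{tame} if the following hold.
\begin{enumerate}[(T1)]
\item $X_U$ has finitely many ergodic measures of maximal entropy.
\item Each of them has the form $\frac1q\sum_{i=0}^{q-1}f^i_*\nu$, where $\nu$ is $f^q$-invariant, the natural extension of $(f^q,\nu)$ is Bernoulli, and $(f^q,\nu)$ has exponential decay of correlations for H\"older functions.
\item $h(U)$ is the supremum of the entropies of the compact invariant subsets of $\Lambda\setminus\overline U$.
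\end{enumerate}
\end{definition}

\subsection*{Coding}
For a sub-shift $Y$ we denote by $B_n(Y)$ its set of words of length $n$ and by $h(Y)$ its entropy. The space of orbits of a hyperbolic system is a transitive Smale space, so it has Markov partitions; see \cite{bowen1,bowen2} and \cite[Chapter 7]{ruelle}. Hence there are an irreducible one-step sub-shift of finite type $\Sigma\subset\mathcal A^{\Z}$, a map $\pi:\Sigma\to\Lambda$ with $\pi\sigma=f\pi$, and constants $C_0,\delta>0$ and $\theta\in(0,1)$ with the following properties.
\begin{enumerate}[(C1)]
\item Every orbit equals $(\pi\sigma^nx)_{n\in\Z}$ for at least one, and at most a bounded number of, sequences $x\in\Sigma$.
\item If $x_{[-m,m]}=y_{[-m,m]}$ then $\dist(\pi x,\pi y)\le C_0\theta^m$.
\item Two orbits with $\dist(p_n,q_n)\le\delta$ for all $n$ coincide.
\end{enumerate}
After passing to a higher block presentation, the sets $R_a=\pi\{x\mid x_0=a\}$ have diameter as small as we wish, and in particular at most $\delta/4$. We fix such a coding and put
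\[
Y_U=\{x\in\Sigma\mid \pi\sigma^nx\notin U\text{ for every }n\in\Z\}.
\]
By (C1), $\pi$ preserves the entropy of invariant measures. For any sub-shift $Y\subset\Sigma$, every ergodic measure on $\pi(Y)$ is the image of an ergodic measure on $Y$. In particular $\pi(Y_U)=X_U$ and $h(Y_U)=h(U)$.

\begin{lemma}\label{separation}
There is $\gamma\in(0,1)$ such that $\dist(\pi x,\pi y)\ge\gamma^b$ whenever $x\ne y$ in $\Sigma$ differ only at coordinates in $[1,b]$.
\end{lemma}
\begin{proof}
Since $f$ is Lipschitz, it suffices to find $n\in[1,b]$ with $\dist(\pi\sigma^nx,\pi\sigma^ny)>\delta/2$. Suppose there is none. The words $w=x_{[0,b+1]}$ and $w'=y_{[0,b+1]}$ have the same first letter and the same last letter. Choose $g$ such that $wgw$ is admissible. All bi-infinite concatenations of $wg$ and $w'g$ with a junction at $0$ belong to $\Sigma$, and the orbits coded by any two of them stay within $\delta/4+\delta/2+\delta/4$ of each other. By (C3) they all code one orbit, which contradicts (C1).
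\end{proof}

Let $U_j$ be open sets. We write $U_j\to U$ if each compact subset of $U$ lies in $U_j$ for large $j$, and each compact subset of $M\setminus\overline U$ misses $U_j$ for large $j$.

\begin{lemma}\label{semicontinuity}
If each compact subset of $U$ lies in $U_j$ for large $j$, then $\limsup h(U_j)\le h(U)$. If $U_j\to U$, and either $h(U)=0$ or $U$ is tame, then $h(U_j)\to h(U)$.
\end{lemma}
\begin{proof}
Any weak limit of measures of maximal entropy of the sub-shifts $Y_{U_j}$ vanishes on $\pi^{-1}U$, so it is carried by $Y_U$. The first claim follows because entropy is upper semi-continuous on $\Sigma$. The second then follows from (T3).
\end{proof}

We will use the following classical result.

\begin{theorem}[Gurevich \cite{gurevich1,gurevich2}]\label{gurevich}
Consider an irreducible Markov shift with countably many states, and suppose that the supremum $h$ of the entropies of its invariant probability measures is finite. Then $h$ is the supremum of the entropies of its finite subgraphs, and at most one invariant probability measure has entropy $h$. If it exists, it is a Markov measure which gives each arrow $i\to j$ the transition probability $e^{-h}r_j/r_i$, for some positive numbers $r_i$.
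\end{theorem}

\section{The entropy of the boundary and a Markov structure}
\label{markov}

\noindent For a sub-shift $Y\subset\Sigma$ and a compact set $S\subset M$, define
\[
D_m(Y,S)=\{y_{[-m,m]}\mid y\in Y,\ \dist(\pi y,S)\le C_0\theta^m\}
\]
and
\[
h(Y,S)=\limsup_{m\to\infty}\frac1{2m}\log|D_m(Y,S)|.
\]
The aim of this section is the following criterion.

\begin{theorem}\label{criterion}
Let $U$ be a hole with $h(U)>0$, and let $S\supset\partial U$ be compact. If $h(Y_U,S)<h(U)$, then $U$ is tame, and the sets in \textup{(T3)} can be chosen disjoint from $U\cup S$.
\end{theorem}

The principle that an entropy gap of this kind produces a Markov structure goes back to Hofbauer \cite{hofbauer} and Buzzi \cite{buzzi2}; see also \cite{climenhaga1,climenhaga2,pavlov}. The cuts defined below are a two-sided relative of the uncovered flags of \cite{bundfuss}. Throughout the section $Y=Y_U$, $h=h(U)$ and $D_m=D_m(Y,S)$, and $H$ is the closed set $U\cup S$.

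\subsection*{Cuts}
For $x\in\Sigma$ and $k\in\Z$, let $\rho_k(x)$ be the least $m\ge0$ such that
\[
H\cap\pi\{y\in\Sigma\mid y_{[-m,m]}=x_{[k-m,k+m]}\}=\emptyset,
\]
and let $\rho_k(x)=\infty$ if there is no such $m$. Thus $\rho_k(x)$ is finite exactly when $\pi\sigma^kx\notin H$. If $\rho_k(x)\le m$, its value is determined by $x_{[k-m,k+m]}$. A point outside $U$ has the same distance from $H$ as from $S$, so (C2) gives
\begin{equation}\label{danger}
x\in Y\text{ and }\rho_k(x)>m\quad\Longrightarrow\quad x_{[k-m,k+m]}\in D_m.
\end{equation}

\begin{definition}
Let $N\ge1$. An integer $t$ is an \textit{$N$-cut} of $x\in\Sigma$ if $\rho_k(x)\le N+|k-t|$ for every $k\in\Z$. An \textit{edge of duration $n$} is a word $\omega=x_{[-N,n+N]}$, where $0$ and $n$ are consecutive $N$-cuts of some $x$. It goes from the \textit{vertex} $x_{[-N,N]}$ to the vertex $x_{[n-N,n+N]}$, and we write $n=n(\omega)$.
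\end{definition}

A sequence with a cut belongs to $Y$. If $0$ and $n$ are consecutive $N$-cuts of $x$, then
\begin{equation}\label{edge1}
\rho_k(x)\le N+\min\{k,n-k\}\quad\text{for }0\le k\le n,
\end{equation}
so these values of $\rho_k$ are determined by the edge. Moreover,
\begin{equation}\label{edge2}
\text{for each }t\in(0,n)\text{ there is }k\in(0,n)\text{ with }\rho_k(x)>N+|k-t|.
\end{equation}
Indeed, such a $k$ exists in $\Z$ because $t$ is not a cut, and $k\le0$ and $k\ge n$ are impossible because $0$ and $n$ are cuts.

Let $G_N$ be the graph formed by these vertices and edges. It has finitely many vertices and countably many edges. Let $\Gamma_N$ be the Markov shift with states $(\omega,i)$, $0\le i<n(\omega)$. Its arrows are $(\omega,i)\to(\omega,i+1)$, and $(\omega,n(\omega)-1)\to(\omega',0)$ whenever $\omega'$ starts at the vertex where $\omega$ ends. Let $Z_N\subset Y$ be the set of sequences whose $N$-cuts are unbounded in both directions.

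\begin{lemma}\label{model}
Replacing each state $(\omega,i)$ by the letter $\omega_i$ gives a Borel bijection $\Gamma_N\to Z_N$ which commutes with the shift.
\end{lemma}
\begin{proof}
A point of $\Gamma_N$ is a path of edges with junction times $(t_j)_{j\in\Z}$. Consecutive edges overlap in their common vertex, so the image is a sequence $z\in\Sigma$ in which each edge occurs at $[t_j-N,t_{j+1}+N]$. By \eqref{edge1}, $\rho_k(z)\le N+\min_j|k-t_j|$ for all $k$, so every $t_j$ is a cut of $z$. By \eqref{edge2} there are no other cuts. Hence $z\in Z_N$, and $z$ determines the path. Conversely, any point of $Z_N$ is the image of the path formed by the edges between its consecutive cuts.
\end{proof}

\subsection*{Words without cuts}
\begin{lemma}\label{count}
Under the hypotheses of Theorem \ref{criterion} there are $h_1<h$ and $N_0$ such that, for every $N\ge N_0$:
\begin{enumerate}
\item the number of edges of duration $n$ is $O(e^{h_1n})$;
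\item every ergodic measure on $Y$ with entropy greater than $h_1$ is carried by $Z_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h'>0$ with $h(Y,S)<h'<h$, and put $\varepsilon=(h-h')/12$ and $h_1=h-2\varepsilon$. There is $C\ge1$ such that $|B_n(Y)|\le Ce^{(h+\varepsilon)n}$ and $|D_m|\le Ce^{h'(2m+1)}$ for all $n$ and $m$. Call a word in $B_n(Y)$ \textit{covered} if at least $n/3$ of its positions lie in pairwise disjoint subwords belonging to $\bigcup_{m\ge N}D_m$.

There are at most $j=\lfloor n/(2N+1)\rfloor$ such subwords. Choosing their endpoints, then the subwords, and then the words between them, we see that the number of covered words is at most
\[
\Big(\sum_{i\le j}\binom ni\Big)^2C^{2j+1}\,e^{(h+\varepsilon)n-(h-h')n/3}.
\]
If $N$ is large, the factor in front of the exponential is at most $e^{\varepsilon n}$ for large $n$. Hence there are at most $e^{h_1n}$ covered words of length $n$.

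Recall that a finite family of intervals has a disjoint subfamily which covers at least half of its union. (Take a minimal subcover, and then alternate intervals.)

Consider an edge of duration $n$ and $t\in(0,n)$. Take $k$ as in \eqref{edge2} and $m=N+|k-t|$. The interval $[k-m,k+m]$ contains $t$. It lies in $[-N,n+N]$ by \eqref{edge1}, and it carries a word of $D_m$ by \eqref{danger}. Thus, for large $n$, the edge is a covered word of length $n+2N+1$. This proves (1).

Let $\mu$ be ergodic with $\mu(Z_N)=0$. By Poincar\'e recurrence, almost every $x$ has no $N$-cut. Hence, for some $R$, the set of $x$ such that $\rho_k(x)>N+|k|$ for some $|k|\le R$ has measure greater than $3/4$. By the ergodic theorem and \eqref{danger}, for almost every $x$ and all large $n$, at least $3/4$ of the positions of $x_{[0,n)}$ lie in subwords belonging to $\bigcup_{m\ge N}D_m$. So $x_{[0,n)}$ is covered, and the Shannon--McMillan--Breiman theorem gives $h_\mu\le h_1$. This proves (2).
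\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Fix $N\ge N_0$. By Lemmas \ref{model} and \ref{count}, each ergodic measure of maximal entropy $\mu$ on $Y$ corresponds to a measure on $\Gamma_N$. This measure is carried by an irreducible component, of entropy $h$. These components correspond to strongly connected components of $G_N$, so there are finitely many of them. By Theorem \ref{gurevich}, each carries at most one such measure. This proves (T1).

The sub-shift $Y$ has an ergodic measure of maximal entropy, so some component has entropy $h$. Its finite subgraphs give sub-shifts of $Y$, with entropy arbitrarily close to $h$, on which every $\rho_k$ is finite. Their images miss $H$, which proves (T3).

For (T2), take the numbers $r_{(\omega,i)}$ of Theorem \ref{gurevich} for the component of $\mu$. For a vertex $v$, let $r(v)$ be the sum of $r_{(\omega,0)}$ over the edges of the component that start at $v$. Transition probabilities sum to one, so $r(v)<\infty$, and $r_{(\omega,0)}=e^{-hn(\omega)}r(v')$ if $\omega$ ends at $v'$. Hence, on arriving at $v$, the chain chooses an edge $\omega$ from $v$ to $v'$ with probability
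\[
e^{-hn(\omega)}r(v')/r(v).
\]
By Lemma \ref{count}(1), the duration of the next edge has an exponential tail, uniformly in $v$. From each of the finitely many vertices, a given edge is reached within a bounded number of edges with probability bounded below. Therefore the return time to a given state has a finite exponential moment.

Let $q$ be the period of the chain, and let $\tilde\nu$ be $\mu$ conditioned on one cyclic class, so that $\mu=\frac1q\sum_{i<q}\sigma^i_*\tilde\nu$. The $q$-step chain on this class is irreducible and aperiodic, with an exponential return time, so it is geometrically ergodic \cite[Theorem 15.0.1]{meyn}. That is, the total variation distance between its $n$-step transition law and its stationary law, averaged over the starting state, is $O(e^{-cn})$ for some $c>0$. Consequently, under $\tilde\nu$ the joint law of $x_{(-\infty,0]}$ and $x_{[qn,\infty)}$ is within $O(e^{-cn})$ of the product law.

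Thus $(\sigma^q,\tilde\nu)$ is weak Bernoulli, and hence Bernoulli \cite{friedman}. So is its factor, the natural extension of $(f^q,\pi_*\tilde\nu)$ \cite{ornstein}. Finally, by (C2), a H\"older function of $\pi x$ is exponentially close to a function of $x_{[-m,m]}$. Taking $m=\lfloor qn/3\rfloor$ gives exponential decay of correlations.
\end{proof}

\section{Toral endomorphisms with holes}
\label{tori}

\noindent In this section $f(p)=Ap$ on $\T^d$, where $A$ is a hyperbolic matrix. We say that $A$ is \textit{totally irreducible} if the characteristic polynomial of $A^n$ is irreducible over $\mathbb Q$ for every $n\ge1$. For instance, every hyperbolic automorphism of $\T^2$ or $\T^3$ is totally irreducible.

\begin{definition}
A compact set $S\subset\T^d$ has \textit{finite order} if, near each $p\in S$, it is contained in the zero set of a $C^\infty$ function $\phi$ whose Taylor series at $p$ is not zero. It has \textit{finite type} if $\phi$ can be chosen so that its restriction to every line through $p$ has non-zero Taylor series at $p$.
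\end{definition}

Both properties pass to compact subsets and, by multiplying functions, to finite unions. A finite union of compact pieces of $C^\infty$ hypersurfaces has finite order. This covers polytopes, and it is what we mean by a \textit{piecewise smooth} boundary. The image in $\T^d$ of a compact real-analytic hypersurface of $\R^d$ has finite type, because such a hypersurface contains no line and therefore no segment. This covers balls.

\begin{theorem}\label{main}
Let $U\subset\T^d$ be open, and suppose that either
\begin{enumerate}[(a)]
\item $A$ is totally irreducible and $\partial U$ has finite order; or
\item $\partial U$ has finite type.
\end{enumerate}
If $h(U)>0$ then $U$ is tame. In all cases, $h(U_j)\to h(U)$ whenever $U_j\to U$.
\end{theorem}

By Theorem \ref{criterion} and Lemma \ref{semicontinuity}, it is enough to prove the following.

\begin{proposition}\label{thin}
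Suppose that $A$ is totally irreducible and $S$ has finite order, or that $S$ has finite type. Then there is $c>0$ such that $h(Y,S)\le(1-c)h(Y)$ for every non-empty sub-shift $Y\subset\Sigma$.
\end{proposition}

The value of $h(Y,\cdot)$ on a finite union is the maximum of its values on the pieces. By compactness we may therefore assume that $S$ lies within distance $\varepsilon$ of one of its points $p$, where $\varepsilon$ is as small as we need in terms of the function $\phi$ attached to $p$. We identify the closed ball $V$ of centre $p$ and radius $3\varepsilon$ with a ball in $\R^d$, on which $\phi$ is smooth.

\subsection*{Boxes}
Let $P^u$ and $P^s$ be the projections of $\R^d$ onto the unstable and stable subspaces of $A$. We take the constant $\theta$ in (C2) large enough that $\|A^{-n}P^u\|$ and $\|A^nP^s\|$ are $O(\theta^n)$.

Lift each $R_a$ to a small set $\tilde R_a\subset\R^d$. For $x\in\Sigma$, let $p_n\in\tilde R_{x_n}$ be the lift of $\pi\sigma^nx$. The integer vector $Ap_n-p_{n+1}$ lies in $A\tilde R_{x_n}-\tilde R_{x_{n+1}}$, which has diameter less than one. So it depends only on $x_nx_{n+1}$, and we call it $\mathbf n(x_nx_{n+1})$. Since $(p_n)$ is bounded, we obtain an arithmetic expansion of the kind surveyed in \cite{sidorov}:
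\begin{equation}\label{expansion}
\pi x=\sum_{n\ge0}A^{-n-1}P^u\mathbf n(x_nx_{n+1})-\sum_{n<0}A^{-n-1}P^s\mathbf n(x_nx_{n+1})\pmod{\Z^d}.
\end{equation}

Let $I=[s,s+L)$. Replace $w=x_I=w_0\dots w_{L-1}$ by a different admissible word $w'$ with the same length, first letter and last letter. By \eqref{expansion}, $\pi x$ is translated by
\begin{equation}\label{vector}
v=P^uA^{-s-L}\xi\ \text{ if }s\ge0,\qquad v=-P^sA^{-s-L}\xi\ \text{ if }s+L\le0,
\end{equation}
where
\[
\xi=\sum_{n=0}^{L-2}A^{L-1-n}\big(\mathbf n(w'_nw'_{n+1})-\mathbf n(w_nw_{n+1})\big)\in\Z^d.
\]
The vector $v$ does not depend on the coordinates of $x$ outside $I$, and
\begin{equation}\label{sizes}
|v|\le C\theta^{\dist(I,0)},\qquad 0<|\xi|\le e^{C_1L},
\end{equation}
with $C$ and $C_1$ depending only on $A$ and the coding. The fact that $\xi\ne0$ follows from Lemma \ref{separation}, applied with $s=0$.

Let $I_1,\dots,I_k$ be disjoint intervals of $L$ integers. A \textit{box} on these intervals consists of a sequence $x\in\Sigma$ and a replacement as above on each $I_i$. For $F\subset\{1,\dots,k\}$, let $x^F$ be obtained by making the replacements with $i\in F$. The $2^k$ points $\pi x^F$ are the \textit{corners} of the box. If each interval is of one of the two kinds in \eqref{vector}, then
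\[
\pi x^F=\pi x+\sum_{i\in F}v_i .
\]

\begin{lemma}\label{nobox}
Under the hypotheses of Proposition \ref{thin} there are $k,K\ge1$ with the following property. For every large $L$ there are disjoint intervals $I_1,\dots,I_k\subset[-KL,KL]$ of $L$ integers on which no box has all its corners within $2C_0\theta^{KL}$ of $S$.
\end{lemma}

In both cases we use the identity
\begin{equation}\label{difference}
\sum_{F\subset\{1,\dots,j\}}(-1)^{j-|F|}g\Big(y+\sum_{i\in F}v_i\Big)
=\int_{[0,1]^j}D^jg\Big(y+\sum_{i=1}^js_iv_i\Big)(v_1,\dots,v_j)\,ds,
\end{equation}
valid for smooth $g$. Our intervals will be at distance at least $L$ from $0$. So, for large $L$, a box with its corners near $S$ spans a parallelepiped in $V$, and $|\phi|=O(\theta^{KL})$ at its corners.

\subsection*{Curved boundaries}
\begin{proof}[Proof of Lemma \ref{nobox} when $S$ has finite type]
For each unit vector $u$ there is $j\ge1$ with $D^j\phi(p)(u,\dots,u)\ne0$. By continuity and compactness, if $\varepsilon$ is small, there are $\eta>0$, an integer $J$, a cover $\Omega_1,\dots,\Omega_q$ of the unit sphere and integers $1\le j(a)\le J$ such that
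\[
|D^{j(a)}\phi(y)(u_1,\dots,u_{j(a)})|\ge\eta\quad\text{for all }y\in V\text{ and }u_i\in\Omega_a.
\]
Put $k=qJ$ and $I_i=[iL,(i+1)L)$. Choose $K\ge k+1$ with $\theta^K<\gamma^{J(k+1)}$.

Suppose that a box has all its corners within $2C_0\theta^{KL}$ of $S$. Lemma \ref{separation} gives $|v_i|\ge\gamma^{(k+1)L}$. At least $J$ of the directions $v_i/|v_i|$ lie in one set $\Omega_a$. Apply \eqref{difference} to $\phi$, the point $y=\pi x$, and $j(a)$ of these vectors. The left side is $O(\theta^{KL})$. The integrand is continuous and never vanishes, so the right side has modulus at least $\eta\gamma^{J(k+1)L}$. This is impossible for large $L$.
\end{proof}

\subsection*{Totally irreducible matrices}
Now $S$ may be flat, and we must show instead that the vectors of a box point in all directions.

\begin{lemma}\label{span}
Let $A$ be totally irreducible. There is $n_*$ such that the following holds for every $L\ge1$. If $i$ runs through $n_*$ consecutive integers and $\xi_i\in\Z^d$ satisfy $0<|\xi_i|\le e^{C_1L}$, then the vectors $A^{iL}\xi_i$ span $\R^d$.
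\end{lemma}
\begin{proof}
Say that a subspace has \textit{size at most $T$} if it has a basis of integer vectors of norm at most $e^T$. We first claim that there is $C$ such that, if $0<\dim W<d$ and both $W$ and $A^tW$ have size at most $T\ge1$, then $t\le CT$.

Fix a basis of eigenvectors of $A$ with algebraic entries, and let $c_I$ be the Pl\"ucker coordinates of $W$ in this basis. Those of $A^tW$ are $\lambda_I^tc_I$, where $\lambda_I$ is the product of the eigenvalues indexed by $I$. No power of $A$ preserves the rational subspace $W$. Hence there are $I,I'$ with $c_Ic_{I'}\ne0$ such that $\alpha=\lambda_I/\lambda_{I'}$ is not a root of unity.

Let $\operatorname{ht}$ be the absolute logarithmic Weil height \cite[Section 1.5]{bombieri}. By Kronecker's theorem $\operatorname{ht}(\alpha)>0$, and $\alpha$ belongs to a finite set that depends only on $A$. Both $c_I/c_{I'}$ and $\alpha^tc_I/c_{I'}$ are quotients of fixed polynomials with algebraic coefficients, evaluated at integers of modulus at most $e^T$. Their heights are therefore $O(T)$. Hence $t\operatorname{ht}(\alpha)=\operatorname{ht}(\alpha^t)=O(T)$, which proves the claim.

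Next we find, by induction on $j\le d$, an integer $n_j$ such that $n_j$ consecutive vectors $A^{iL}\xi_i$ always span a space of dimension at least $j$. Since $A$ is invertible, the value of the first index is irrelevant. Take $n_1=1$. Let $j<d$ and $n\ge n_j$, and suppose that the vectors $A^{iL}\xi_i$, $1\le i\le n$, span a space $W$ of dimension exactly $j$. The first $n_j$ of them span $W$, and so do the last $n_j$. Thus $W$ and $A^{-(n-n_j)L}W$ both have size $O(n_jL)$. By the claim, $n-n_j=O(n_j)$, uniformly in $L$. Any larger $n$ serves as $n_{j+1}$. Put $n_*=n_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nobox} when $A$ is totally irreducible]
If $\varepsilon$ is small, there are $j_0\ge1$ and $\eta>0$ with $\|D^{j_0}\phi\|\ge\eta$ on $V$. Let $\beta=\max\{\|A\|,\|A^{-1}\|\}$, and choose $J\ge j_0$ with
\begin{equation}\label{choice}
\theta^{J+1}\beta^{j_0}<1.
\end{equation}
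Put $k=2Jn_*$, $t=K_1L$ and $K=(J+1)K_1+k$, where the integer $K_1\ge1$ will be chosen at the end. The constants $C$ and $C_2$ below may depend on $J$ and $k$, but not on $K_1$, $L$ or the box. We use the intervals
\[
I_i^+=[t+(i-1)L,\,t+iL),\qquad I_i^-=[-t-iL,\,-t-(i-1)L),\qquad 1\le i\le Jn_*.
\]
Suppose that a box on these intervals has all its corners within $2C_0\theta^{KL}$ of $S$. By \eqref{vector}, its vectors are $v_i^\pm=\Phi z_i^\pm$, where
\[
\Phi=A^{-t}P^u+A^tP^s,\qquad z_i^+=P^uA^{-iL}\xi_i^+,\qquad z_i^-=-P^sA^{(i-1)L}\xi_i^-.
\]
We have $\|\Phi\|\le C\theta^t$ and $\|\Phi^{-1}\|\le C\beta^t$. Also $|z_i^\pm|\le C$, by \eqref{sizes} applied with $t=0$.

For $1\le a\le J$, let $\mathcal G_a$ be the list of the $z_i^\pm$ with $(a-1)n_*<i\le an_*$. By Lemma \ref{span}, the vectors $A^{-iL}\xi_i^+$ with $i$ in this range span $\R^d$. They have norm at most $e^{CL}$, and their entries are rational with common denominator $|\det A|^{kL}$. By Cramer's rule, every unit vector is a combination of them with coefficients at most $e^{CL}$. The same is true of the vectors $A^{(i-1)L}\xi_i^-$. Apply $P^u$ to the first combination and $P^s$ to the second, and add. We find that
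\begin{equation}\label{basis}
\text{each unit vector is a combination of }\mathcal G_a\text{ with coefficients at most }e^{CL}.
\end{equation}

Let $R$ be a constant which bounds $\sum|z_i^\pm|$, and put $g(z)=\phi(\pi x+\Phi z)$ for $|z|\le R$. This is well defined for large $L$. Let $M_j$ be the supremum of $\|D^jg\|$ on this ball. Then
\begin{equation}\label{bounds}
M_{J+1}\le C\theta^{(J+1)t}\qquad\text{and}\qquad M_{j_0}\ge\eta\|\Phi^{-1}\|^{-j_0}\ge C^{-1}\beta^{-j_0t}.
\end{equation}
Let $1\le j\le J$, and choose $z_a\in\mathcal G_a$ for $a=1,\dots,j$. These vectors come from different intervals, so $g$ is $O(\theta^{KL})$ at every sum of a subset of them. Hence \eqref{difference}, with $y=0$, gives
\[
|D^jg(0)(z_1,\dots,z_j)|\le C(\theta^{KL}+M_{j+1}).
\]
By \eqref{basis} and multilinearity, $\|D^jg(0)\|\le e^{CL}(\theta^{KL}+M_{j+1})$. Since $M_j\le\|D^jg(0)\|+RM_{j+1}$, we obtain
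\[
M_j\le e^{CL}(\theta^{KL}+M_{j+1}).
\]
Iterate this from $j=J$ down to $j=j_0$, and use \eqref{bounds} and $KL\ge(J+1)t$. The result is $\beta^{-j_0t}\le e^{C_2L}\theta^{(J+1)t}$, that is,
\[
1\le e^{C_2}\big(\theta^{J+1}\beta^{j_0}\big)^{K_1}.
\]
By \eqref{choice}, this is false if $K_1$ is chosen large enough.
\end{proof}

\subsection*{Counting}
The next lemma is a weak form of a theorem of Erd\H{o}s \cite{erdos}.

\begin{lemma}\label{erdos}
Let $W$ be a finite set. If $E\subset W^k$ contains no product of $k$ two-element sets, then $|E|\le k|W|^{k-2^{-k}}$.
\end{lemma}
\begin{proof}
Choose $w_1,w_1',\dots,w_k,w_k'$ independently and uniformly in $W$. By $k$ applications of the Cauchy--Schwarz inequality, one for each coordinate, $\prod_i\{w_i,w_i'\}\subset E$ holds with probability at least $(|E|/|W|^k)^{2^k}$. This event forces $w_i=w_i'$ for some $i$, so its probability is at most $k/|W|$.
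\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
For large $m$, let $L=\lfloor m/K\rfloor$ and take the intervals of Lemma \ref{nobox}. Sort the words of $D_m(Y,S)$ into classes according to their letters outside $\bigcup I_i$ and their letters at the two ends of each $I_i$. The outside letters form at most $k+1$ words of $Y$, of total length $2m+1-kL$. So the number of classes is at most $e^{h(Y)(2m-kL)+o(m)}$.

Reading the blocks on $I_1,\dots,I_k$ identifies each class with a set $E\subset B_L(Y)^k$. Extend all the words in a class to points of $\Sigma$ by the same two tails. By (C2), the images of these points lie within $2C_0\theta^m$ of $S$. A product of $k$ two-element sets in $E$ would thus give a box forbidden by Lemma \ref{nobox}. By Lemma \ref{erdos}, $|E|\le e^{h(Y)(k-2^{-k})L+o(m)}$. Therefore
\[
|D_m(Y,S)|\le e^{h(Y)(2m-2^{-k}L)+o(m)},
\]
and we may take $c=2^{-k-1}/K$.
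\end{proof}

This completes the proof of Theorem \ref{main}. In particular, for every hyperbolic matrix, the entropy $h(B(p,r))$ is a continuous function of the centre $p$ and the radius $r>0$.

\section{Non-linear systems}
\label{general}

\noindent Let $(\Lambda,f)$ be any hyperbolic system. For a function $\phi:M\to\R$ we put $U_r=\{\phi<r\}$ and $S_r=\{\phi=r\}$, and we write $X_r$ and $Y_r$ for $X_{U_r}$ and $Y_{U_r}$. Embed $M$ smoothly in some $\R^D$, and let $\mathcal P_q$ be the space of polynomials on $\R^D$ of degree at most $q$.

\begin{theorem}\label{nonlinear}
Let $\phi$ be Lipschitz.
\begin{enumerate}
\item There is a set $E_0\subset\R$ of Hausdorff dimension zero such that $U_r$ is tame whenever $r\notin E_0$ and $h(U_r)>0$.
\item There is $q$, independent of $\phi$, such that the following holds for Lebesgue almost every $Q\in\mathcal P_q$. Every hole $\{\phi+Q<r\}$ of positive entropy is tame, and $r\mapsto h(\{\phi+Q<r\})$ is continuous on $\R$.
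\end{enumerate}
In both cases the hypothesis of Theorem \ref{criterion} holds for these holes, with $S$ the corresponding level set.
\end{theorem}

\subsection*{Typical levels}
\begin{proof}[Proof of Theorem \ref{nonlinear}(1)]
Divide $\R$ into intervals of length $\theta^m$. Say that a word $w$ is \textit{near} one of them if $w\in D_m(\Sigma,S_r)$ for some $r$ in that interval. By (C2) and the Lipschitz property, each word is near at most $C$ intervals, with $C$ independent of $m$.

Fix $s\in\mathbb Q$ and $\alpha>0$. Call an interval \textit{crowded} if more than $\theta^{\alpha m}|B_{2m+1}(Y_s)|$ words of $B_{2m+1}(Y_s)$ are near it. There are at most $C\theta^{-\alpha m}$ crowded intervals. Hence the set $E_{s,\alpha}$ of points which lie in a crowded interval for infinitely many $m$ has dimension at most $\alpha$. So
\[
E_0=\bigcap_{\alpha>0}\bigcup_{s\in\mathbb Q}E_{s,\alpha}
\]
has dimension zero. Let $r\notin E_0$. Since $Y_r\subset Y_s$ for $s<r$, there is $\alpha>0$ such that
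\[
h(Y_r,S_r)\le h(U_s)-\tfrac\alpha2\log(1/\theta)\quad\text{for every rational }s<r.
\]
Let $s\uparrow r$. Lemma \ref{semicontinuity} gives $h(Y_r,S_r)<h(U_r)$, and Theorem \ref{criterion} applies.
\end{proof}

\subsection*{Typical functions}
Perturbation by interpolating polynomials is a standard device for proving prevalence; see e.g. \cite{kaloshin}.

\begin{proof}[Proof of Theorem \ref{nonlinear}(2)]
Choose $q$ with $|\mathcal A|^2\theta^{q/2}<1$, and then $\kappa\in(0,1)$ with
\begin{equation}\label{kappa}
|\mathcal A|^{2+q\kappa}\,\theta^{q/2}\,\gamma^{-q^2\kappa}<1.
\end{equation}
Put $L=\lfloor\kappa m\rfloor$. A \textit{bundle} is a list of $q+1$ distinct admissible words on $[-m,m]$ which agree outside $[1,L]$. There are at most $|\mathcal A|^{2m+1+qL}$ bundles. For each bundle, extend its words by common tails and apply $\pi$. This gives points $p_0,\dots,p_q$, with $|p_i-p_j|\ge C^{-1}\gamma^L$ for $i\ne j$ by Lemma \ref{separation}. The polynomials
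\[
Q_i(z)=\prod_{j\ne i}\frac{\langle z-p_j,\,p_i-p_j\rangle}{|p_i-p_j|^2}\in\mathcal P_q
\]
have norm $O(\gamma^{-qL})$ and satisfy $Q_i(p_j)=\delta_{ij}$. Hence the linear map $Q\mapsto(Q(p_i)-Q(p_0))_{i=1}^q$ has a right inverse of norm $O(\gamma^{-qL})$. It follows that, within any fixed ball of $\mathcal P_q$, the set of $Q$ such that
\begin{equation}\label{bad}
|(\phi+Q)(p_i)-(\phi+Q)(p_0)|\le\theta^{m/2}\quad\text{for }i=1,\dots,q
\end{equation}
has measure $O(\theta^{qm/2}\gamma^{-q^2L})$. By \eqref{kappa}, these measures have a finite sum over all bundles and all $m$. By the Borel--Cantelli lemma, for almost every $Q$ no bundle satisfies \eqref{bad} once $m$ is large.

Fix such a $Q$. Let $S=\{\phi+Q=r\}$ be any level set and $Y$ any non-empty sub-shift of $\Sigma$. For a bundle contained in $D_m(Y,S)$, every $(\phi+Q)(p_i)$ is within $O(\theta^m)$ of $r$, which implies \eqref{bad} for large $m$. So $D_m(Y,S)$ contains no bundle, and
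\[
|D_m(Y,S)|\le q\,|B_{m+1}(Y)|\,|B_{m-L}(Y)|.
\]
Thus $h(Y,S)\le(1-\kappa/2)h(Y)$, and Theorem \ref{criterion} applies at every level of positive entropy.

The entropy is non-increasing in $r$, and it is continuous from the left by Lemma \ref{semicontinuity}. Where it is zero, it is trivially continuous from the right. Where it is positive, Theorem \ref{criterion} approximates it by the entropies of compact invariant subsets of $\{\phi+Q>r\}$. Each of these also avoids the slightly larger holes, which gives continuity from the right.
\end{proof}

\section{Transitivity and intrinsic ergodicity}
\label{ergodicity}

\noindent We keep the notation of Section \ref{general}. A compact invariant set is \textit{transitive} if it is the set of accumulation points of the forward orbit of one of its points.

\begin{theorem}\label{unique}
For every continuous $\phi$ there is a countable set $E_1\subset\R$ with the following property. Suppose that $r\notin E_1$, $h(U_r)>0$ and $h(Y_r,S_r)<h(U_r)$. Then each transitive subset of $X_r$ carries at most one measure of entropy $h(U_r)$.
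\end{theorem}
\begin{proof}
For periodic points $a,b\in\Sigma$, a \textit{connection from $a$ to $b$} is a sequence $z\in\Sigma$ which agrees with a shift of $a$ on a left half-line and with a shift of $b$ on a right half-line. Let $r(a,b)$ be the supremum of $\inf_n\phi(\pi\sigma^nz)$ over all such connections. Let $E_1$ be the countable set of all the numbers $r(a,b)$.

Let $r$ be as in the statement, and suppose that a transitive set $X'\subset X_r$ carries two measures of entropy $h(U_r)$. We may take them to be ergodic. Lift a point whose forward orbit accumulates on all of $X'$ to some $x\in Y_r$. Let $Y'$ be the set of accumulation points of $(\sigma^nx)_{n\ge0}$. Then $\pi(Y')=X'$, so $Y'$ carries two distinct ergodic measures of maximal entropy $\mu_a$ and $\mu_b$ of $Y_r$.

We use Section \ref{markov} with $S=S_r$. A cycle in the component of $G_{N_0}$ that carries $\mu_a$ defines a periodic point $a$ with an $N_0$-cut at $0$. The Markov measure of Theorem \ref{gurevich} gives positive mass to every finite path. Hence
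\begin{equation}\label{charge}
\mu_a\{y\mid 0\text{ is an }N_0\text{-cut of }y,\ y_{[-N,N]}=a_{[-N,N]}\}>0\quad\text{for every }N.
\end{equation}
In particular $a\in Y'$. We choose $b\in Y'$ in the same way for $\mu_b$.

For every $m$ there are times $s<t$ with $x_{[s-m,s+m]}=a_{[-m,m]}$ and $x_{[t-m,t+m]}=b_{[-m,m]}$. Replace $x$ by $\sigma^{-s}a$ before time $s$, and by $\sigma^{-t}b$ after time $t$. We obtain a connection from $a$ to $b$ in which every word of length $2m+1$ occurs in $a$, $x$ or $b$. These three sequences lie in $Y_r$, and $\phi\circ\pi$ is uniformly continuous. So $r(a,b)\ge r$, and likewise $r(b,a)\ge r$.

Since $r\notin E_1$, both inequalities are strict. Hence there are connections from $a$ to $b$ and from $b$ to $a$ whose orbits stay at a positive distance from $\{\phi\le r\}$. The numbers $\rho_k$ of these two sequences are bounded by some $N\ge N_0$, so every integer is an $N$-cut of both. Therefore $a_{[-N,N]}$ and $b_{[-N,N]}$ lie in the same strongly connected component of $G_N$. An $N_0$-cut is also an $N$-cut, so \eqref{charge} shows that this component carries both $\mu_a$ and $\mu_b$. This contradicts Theorem \ref{gurevich}.
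\end{proof}

Combining this with Theorem \ref{nonlinear}(1), and with Proposition \ref{thin} for the function $\phi=\dist(\cdot,p)$, we obtain the following.

\begin{corollary}
Transitivity of $X_r$ and $h(U_r)>0$ together imply that $X_r$ is intrinsically ergodic:
\begin{enumerate}
\item for all $r$ outside a set of Hausdorff dimension zero, for any hyperbolic system and any Lipschitz function $\phi$;
\item for all but countably many $r$, for any hyperbolic toral endomorphism and the balls $U_r=B(p,r)$ about any fixed centre.
\end{enumerate}
\end{corollary}

\section{Final Remarks}
\label{final}

\subsection*{The hypotheses}
Let $\tau=0.01101001\ldots$, in base two, be the Thue--Morse constant. For the doubling map with the symmetric hole $(\tau,1-\tau)$, the exceptional set $X^*$ has zero entropy and contains infinitely many periodic orbits \cite[Lemma 2.12 and Theorem 2.13]{glendinning}. So (T1) can fail when $h(U)=0$.

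Now take $A=2\,\mathrm{Id}$ on $\T^2$ and $U=(\tau,1-\tau)\times\T$. Then $X_U=X^*\times\T$ has entropy $\log2$. The product of Lebesgue measure with any periodic measure on $X^*$ is an ergodic measure of maximal entropy, so there are infinitely many of them. The boundary of $U$ consists of two circles. Thus total irreducibility cannot be omitted from Theorem \ref{main}(a), and finite type cannot be replaced by real analyticity in (b). The example also shows that $E_0$ in Theorem \ref{nonlinear} may be non-empty.

Finiteness cannot be improved to uniqueness. For $p\mapsto8p$ on the circle, remove everything except the eight closed intervals with leading octal digits $11,12,21,22,55,56,65,66$. The exceptional set is then a disjoint union of two full shifts on two symbols. See also \cite{alcaraz2}.

\subsection*{Escape rates}
For an Anosov diffeomorphism, Demers and Wright \cite[Theorem 2]{demers} bound the lower and upper exponential rates of the surviving volume by two suprema of $h_\nu-\int\chi^+d\nu$, where $\chi^+$ is the sum of the positive Lyapunov exponents. The upper bound uses all ergodic measures on $X_U$. The lower bound uses a smaller class, which includes those supported away from $\overline U$. They show that the two suprema can differ for large holes.

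For a toral automorphism $\chi^+$ equals $h_{top}(f)$, so (T3) makes the suprema equal. Hence, for every automorphism and every hole of positive entropy covered by Theorem \ref{main}, the escape rate of Lebesgue measure exists and equals $h_{top}(f)-h(U)$.

\subsection*{Open questions}
For non-linear systems we have treated typical holes, and not every smooth hole. It would be interesting to find a non-integrability condition on a smooth hyperbolic system that plays the role of total irreducibility. We also do not know whether the countable set of exceptions in Theorem \ref{unique} is really needed.

\end{document}
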